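\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Gs}{G_{\rm sc}}
\newcommand{\Bs}{B_{\rm sc}}
\newcommand{\Ts}{T_{\rm sc}}
\newcommand{\bA}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathcal C}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem*{thmI}{Theorem}
\newtheorem*{lemA}{Lemma 3.4}
\newtheorem*{propB}{Proposition 4.2}
\newtheorem*{lemC}{Lemma 4.3}
\newtheorem*{thmD}{Theorem 5.1}
\newtheorem*{corE}{Corollary 5.2}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The boundary of a Steinberg fiber]
{A short proof of the He--Thomsen theorem on closures of Steinberg fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

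\begin{abstract}
He and Thomsen expressed the boundary of a Steinberg fiber in a twisted
wonderful compactification as a union of $G$-stable pieces. We give a
short proof, valid in all types and all characteristics, in which the
only dimension formula needed is the one for a Bruhat cell.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of any characteristic
and $G$ is a simple algebraic group of adjoint type over $k$. Fix a
maximal torus $T$ inside a Borel subgroup $B$, with Weyl group $W$ and
simple roots indexed by $I$. A subset $J\subset I$ determines a
parabolic subgroup $W_J$ of $W$ and the set $W^J$ of shortest
representatives of the cosets $wW_J$.

The group $G$ is open in its wonderful compactification $X$
(\cite{DP}, \cite{Str}), which has one $G\times G$-orbit $Gh_JG$ for
each $J\subset I$. Given a diagram automorphism $\s$, we write $X_\s$
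for $X$ with the action $(g,g')\cdot x=gx\s(g')^{-1}$, and $G_\s$ for
its open orbit. The diagonal of $G\times G$ then acts by
$\s$-conjugation. For $w\in W^{\s(J)}$, the $\s$-conjugates of the
points of $Bwh_{\s(J)}$ form a subvariety $Z^w_{J,\s}$. These are
Lusztig's \emph{$G$-stable pieces}, and they partition $X_\s$.

A \emph{Steinberg fiber} is a fiber of the affine quotient of $G_\s$
by $\s$-conjugation. For trivial $\s$, He \cite{H1} determined its
closure in $X$ by treating the root systems one at a time, following
partial results of Lusztig and Springer. He and Thomsen \cite{HT} found
a uniform argument which covers every $\s$. Their result is as follows,
where $\supp_\s(w)$ is the smallest $\s$-stable subset $K\subset I$
with $w\in W_K$.

\begin{thmI}
The closure $\bar F$ in $X_\s$ of any Steinberg fiber $F\subset G_\s$
satisfies
$$\bar F-F=\bigsqcup_{J\subset I}\
\bigsqcup_{\substack{w\in W^{\s(J)}\\ \supp_\s(w)=I}}Z^w_{J,\s}.$$
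\end{thmI}

The difficulty is to show that the pieces on the right lie in $\bar F$.
In \cite{HT} this is done by constructing a compactification of the
simply connected cover, finding the common zeros of the fundamental
traces on every boundary piece, and combining Krull's theorem with
Lusztig's dimension formula for the pieces and the irreducibility of
Steinberg fibers. The untwisted statement has two later proofs. One is
due to Springer \cite{Sp2}; we know it through the account in
\cite[\S3]{H3}, according to which it also rests on proper
intersections. The other, due to He \cite[\S3]{H3}, is in positive
characteristic. It uses loop groups, Lang's theorem, the closure
relations between pieces, and the fact that a Coxeter piece is a single
orbit.

We keep the traces and Krull's theorem from \cite{HT}, and need none of
the other ingredients just listed. We write the trace equations on the
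affine variety $\Gs\times\bA^I$, where $\Gs$ is the simply connected
cover. Over $0\in\bA^I$ they say that certain principal minors vanish,
and the Bruhat decomposition bounds the dimension of their zero set.
The main observation is that a point $bwh_J$ with $w\in W^J$ and
$\supp_\s(w)=I$ comes from a whole affine space of solutions which
reaches the fiber over $0$. So the bound for this one fiber suffices,
and nothing has to be known about the other solutions on the boundary.

Estimating the most degenerate fiber is also how one proves that the
Steinberg map of the Vinberg monoid is flat; see \cite[\S2.2]{C}, and
also \cite{Bo} and, for twisted conjugation, \cite{XZ}. Our argument is
related to that one, but it requires neither the monoid nor a
stratification of its nilpotent cone. The easier inclusion is obtained
from nilpotent endomorphisms, as in \cite{H1}. Lemma 3.4 and
Proposition 4.2 are known, and we include their proofs. Apart from
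textbook material, everything that we quote without proof is stated in
Section 2.

\section{The compactification and its $G$-stable pieces}

\subsection*{2.1}
Let $\pi:\Gs\to G$ be the simply connected cover, $\Ts\subset\Bs$ the
subgroups corresponding to $T\subset B$, and $\Bs^-$ the opposite Borel
subgroup. Through $\pi$, the group $\Gs$ acts on $X$ from both sides.
For $w\in W$ we choose a representative $\dot w\in\Gs$ and denote the
length by $\ell(w)$. The Bruhat cells $\Bs\dot w\Bs^-$ cover $\Gs$, and
the cell of $w$ has codimension $\ell(w)$.

Let $\Lambda$ be the character group of $\Ts$, with simple roots
$\alpha_i$ and fundamental weights $\omega_i$. We write $\mu\le\nu$ if
$\nu-\mu$ is a nonnegative integral combination of simple roots, and we
put $\hgt(\sum c_i\alpha_i)=\sum c_i$. For dominant $\la$, let
${\rm H}(\la)$ be the dual Weyl module whose lowest weight is $-\la$.
This weight has multiplicity one, and all weights are $\ge-\la$.

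\subsection*{2.2}
For $J\subset I$, let $\bA^J\subset\bA^I$ be the subspace on which the
coordinates outside $J$ vanish, and let $\one_J\in\bA^J$ be the point
whose remaining coordinates are $1$. We use two basic properties of $X$
(see \cite[\S3]{DS} and \cite[\S6.1]{BK}).

(a) Identify $T$ with $(k^\times)^I$ by means of the simple roots. Then
the inclusion of $T$ in $X$ extends to a morphism $\iota:\bA^I\to X$.
The base points are $h_J=\iota(\one_J)$, and $h_J\in G$ only for $J=I$.

(b) For dominant $\la$, the projective representation
$G\to PGL({\rm H}(\la))$ extends to a morphism
$X\to\mathbb P(\End{\rm H}(\la))$.

\subsection*{2.3}
The diagram automorphism $\s$ preserves $B$ and $T$. It lifts to $\Gs$
\cite[9.16]{St2}, and acts on $I$, $W$ and $\Lambda$. The
\emph{$\s$-conjugates} of a point $x$ of $X$ or of $\Gs$ are the points
$gx\s(g)^{-1}$ with $g\in\Gs$. We use the following two facts.

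(a) Each element of $\Gs$ has a $\s$-conjugate in $\Bs$
\cite[Lemma 7.3]{St2}.

(b) The pieces $Z^w_{J,\s}$, for $J\subset I$ and $w\in W^{\s(J)}$,
form a partition of $X_\s$ (\cite[12.3]{L}, \cite[1.12]{H2}).

Renaming $\s(J)$ as $J$, we see from (b) that each point of $X$ is
$\s$-conjugate to some $b\dot wh_J$ with $b\in\Bs$ and $w\in W^J$. This
point lies in $Z^w_{\s^{-1}(J),\s}$.

A regular function on $G$ or $\Gs$ will be called \emph{invariant} if
it is unchanged by $\s$-conjugation. By definition, two points of $G$
belong to the same Steinberg fiber exactly when no invariant function
separates them. In particular, Steinberg fibers are closed in $G$ and
stable under $\s$-conjugation.

\section{Nilpotent endomorphisms}

\subsection*{3.1}
Let $\cc_1,\dots,\cc_r$ be the orbits of $\s$ on $I$, and put
$\la_j=\sum_{i\in\cc_j}\omega_i$. The $\la_j$ form a basis of the
lattice of $\s$-fixed weights. Since $\la_j$ is dominant with
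stabilizer $W_{I-\cc_j}$, we have $w\la_j\le\la_j$ for all $w\in W$,
and
\begin{equation}\label{supp}
w\la_j\ne\la_j\iff\cc_j\subset\supp_\s(w).
\end{equation}

\subsection*{3.2}
Choose $n\ge1$ such that $n\Lambda$ lies in the root lattice. For
$\mu=\sum c_i\alpha_i\in\Lambda$ and $z\in(k^\times)^I$, put
$$z^\mu=\prod_{i\in I}z_i^{\,nc_i}.$$
There is a unique homomorphism of tori $\tau:(k^\times)^I\to\Ts$ with
$\mu(\tau(z))=z^\mu$ for all $\mu$. By 2.2(a), the formula
$h(z)=\iota\bigl((z_i^n)_{i\in I}\bigr)$ defines a morphism
$h:\bA^I\to X$ which extends $\pi\circ\tau$ and sends $\one_J$ to
$h_J$.

If all $c_i\ge0$, then $z^\mu$ is regular on $\bA^I$. As $G$ is simple,
all simple roots occur in $\la_j$ with strictly positive coefficient.
Thus $z^{\la_j}$ is regular on $\bA^I$, and
\begin{equation}\label{zero}
z^{\la_j}=0\qquad\text{for } z\in\bA^J,\ J\ne I.
\end{equation}

\subsection*{3.3}
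Put $V_j={\rm H}(\la_j)$. Write
$V_j=\bigoplus_{\gamma\ge0}V_j^\gamma$, where $V_j^\gamma$ is the space
of weight $-\la_j+\gamma$. Since $\s$ preserves $\Bs$ and fixes
$\la_j$, the twist of $V_j$ by $\s$ is isomorphic to $V_j$. So there is
$S_j\in GL(V_j)$ with $S_jg=\s(g)S_j$ for all $g\in\Gs$. It maps
$V_j^\gamma$ to $V_j^{\s(\gamma)}$, and we scale it to be the identity
on the line $V_j^0$.

By 2.2(b), the map $\pi(g)\mapsto[gS_j]$ extends to a morphism
$$\rho_j:X\to\mathbb P(\End V_j).$$
It satisfies $\rho_j(gx\s(g)^{-1})=g\rho_j(x)g^{-1}$, because this
holds for $x\in G$.

For $z\in\bA^I$, let $D_j(z)\in\End V_j$ act on $V_j^\gamma$ by
$z^\gamma$. For $g\in\Gs$, put
$$A_j(g,z)=g\,D_j(z)\,S_j .$$
This endomorphism is never zero, as $D_j(z)$ is the identity on
$V_j^0$. By construction,
\begin{equation}\label{torus}
A_j(g,z)=z^{\la_j}\,g\,\tau(z)\,S_j\qquad\text{for } z\in(k^\times)^I.
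\end{equation}
The group $\Gs$ acts on $V_j$ with determinant $1$. Hence, by density,
we have for all $z\in\bA^I$
\begin{equation}\label{rho}
\rho_j(gh(z))=[A_j(g,z)],\qquad
\det A_j(g,z)=(z^{\la_j})^{\dim V_j}\det S_j .
\end{equation}

The next lemma and its proof by heights are those of
\cite[Proposition 4.4]{HT}, with $\one_J$ replaced by any point of
$\bA^J$.

\begin{lemA}
Let $w\in W^J$, $b\in\Bs$ and $z\in\bA^J$. Then $A_j(b\dot w,z)$ is
nilpotent if and only if $\cc_j\subset\supp_\s(w)$.
\end{lemA}

\begin{proof}
Let $V_{\ge p}$ be the sum of the $V_j^\gamma$ with
$\hgt(\gamma)\ge p$. Both $b$ and $S_j$ preserve this filtration. The
operator $D_j(z)$ kills $V_j^\gamma$ unless $\gamma$ is a sum of simple
roots indexed by $J$. For such $\gamma$ we have
$\hgt(w\gamma)\ge\hgt(\gamma)$, since $w$ sends these simple roots to
positive roots. Moreover
$\dot wV_j^\gamma=V_j^{\la_j-w\la_j+w\gamma}$. Therefore
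$A=A_j(b\dot w,z)$ satisfies
$$AV_{\ge p}\subset V_{\ge p+m},\qquad m=\hgt(\la_j-w\la_j)\ge0 .$$
If $w\la_j\ne\la_j$, then $m>0$ and $A$ is nilpotent. If
$w\la_j=\la_j$, then $\dot wD_j(z)S_j$ maps the line $V_j^0$ onto
itself. In that case $A$ acts on $V_j/V_{\ge1}$ by a nonzero scalar, so
it is not nilpotent. Now use \eqref{supp}.
\end{proof}

\section{Trace functions}

\subsection*{4.1}
The functions $\chi_j(g)=\Tr(gS_j)$ on $\Gs$ are invariant. For a
dominant $\s$-fixed weight $\nu=\sum\nu_j\la_j$, put
$\chi^\nu=\prod\chi_j^{\nu_j}$.

The restriction of $\phi\in k[\Gs]$ to $\Ts$ is a linear combination of
characters $t\mapsto\mu(t)^{-1}$. Let $E(\phi)$ be the set of those
$\mu$ which occur. Let $M(\phi)$ be the finite set of dominant
$\s$-fixed weights $\nu$ such that $\nu\le\mu$ for some
$\mu\in E(\phi)$. By 3.3, $\la_j$ is the greatest element of
$E(\chi_j)$. Hence $\nu$ is the greatest element of $E(\chi^\nu)$.

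The following result is due to Steinberg \cite[\S6]{St1} for trivial
$\s$; for the twisted case see \cite{M} and \cite{Sp1}. The proof is
the classical one by leading terms.

\begin{propB}
Every invariant function $\phi$ on $\Gs$ is a linear combination of the
$\chi^\nu$ with $\nu\in M(\phi)$. In particular, if
$\chi_j(g)=\chi_j(g')$ for all $j$, then $\pi(g)$ and $\pi(g')$ lie in
the same Steinberg fiber.
\end{propB}

\begin{proof}
We may assume $\phi\ne0$. The sum of the positive coroots is a
$\s$-fixed cocharacter, and conjugation by it contracts $\Bs$ onto
$\Ts$. Together with 2.3(a), this shows that $\phi$ takes all its
values on $\Ts$. So $E(\phi)$ is nonempty.

The identity $\phi(st\s(s)^{-1})=\phi(t)$ for $s,t\in\Ts$ shows that
all elements of $E(\phi)$ are $\s$-fixed. If $v\in W$ is $\s$-fixed,
then $t_v=\dot v\s(\dot v)^{-1}$ lies in $\Ts$, and
$\phi(\dot vt\dot v^{-1}t_v)=\phi(t)$. So $E(\phi)$ is stable under
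$v$.

Let $\nu=\sum\nu_j\la_j$ be a maximal element of $E(\phi)$. The longest
element $v$ of $W_{\cc_j}$ is $\s$-fixed, so $E(\phi)$ contains
$v\nu=\nu-\nu_j(\la_j-v\la_j)$. As $\la_j-v\la_j>0$, maximality forces
$\nu_j\ge0$. Thus $\nu\in M(\phi)$. For a suitable $c\in k$ we have
$\nu\notin E(\phi-c\chi^\nu)$, and then
$M(\phi-c\chi^\nu)\subset M(\phi)-\{\nu\}$. Induction on $|M(\phi)|$
gives the first assertion. The second follows by pulling back invariant
functions along $\pi$.
\end{proof}

The only dimension estimate that we need concerns $z=0$.

\begin{lemC}
The set
$$Y_0=\{g\in\Gs\mid \Tr A_j(g,0)=0\text{ for } j=1,\dots,r\}$$
has dimension at most $\dim G-r$.
\end{lemC}

\begin{proof}
Write $g\in Y_0$ as $b\dot wb'$ with $b\in\Bs$ and $b'\in\Bs^-$. The
operator $D_j(0)$ is the projection onto the $\Bs^-$-stable line
$V_j^0$. So $A_j(b\dot w,0)$ is a nonzero multiple of $A_j(g,0)$. It
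has rank one and trace zero, and is therefore nilpotent. Lemma 3.4 with
$J=\varnothing$ gives $\supp_\s(w)=I$, whence $\ell(w)\ge r$. Thus
$Y_0$ is covered by Bruhat cells of codimension at least $r$.
\end{proof}

\section{Proof of the main theorem}

In view of 2.3(b), the theorem of the introduction is equivalent to the
following statement.

\begin{thmD}
Let $F$ be a Steinberg fiber of $G_\s$, and let $x=b\dot wh_J$ with
$J\subset I$, $w\in W^J$ and $b\in\Bs$. Then $x\in\bar F-F$ if and only
if $\supp_\s(w)=I$.
\end{thmD}

\begin{proof}
\emph{Suppose that $x\in\bar F-F$.} Since $F$ is closed in $G$, we have
$J\ne I$. Fix $j$ and put $d=\dim V_j$. For $A\in\End V_j$ and
$1\le q\le d$, let $e_q(A)=\Tr(\wedge^qA)$. Up to sign, these are the
coefficients of the characteristic polynomial. The function
$e_q^d/{\det}^q$ on $PGL(V_j)$ pulls back under $\rho_j$ to an
invariant function on $G$, which has a constant value $c_q$ on $F$.
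Hence the homogeneous equation
$$e_q(A)^d=c_q\det(A)^q$$
holds on $\rho_j(\bar F)$. By \eqref{rho} and \eqref{zero}, the point
$\rho_j(x)$ is represented by $A=A_j(b\dot w,\one_J)$, and $\det A=0$.
So all $e_q(A)$ vanish, and $A$ is nilpotent. As $j$ was arbitrary,
Lemma 3.4 gives $\supp_\s(w)=I$.

\smallskip
\emph{Suppose that $\supp_\s(w)=I$.} Then $w\ne1$, so $J\ne I$ and
$x\notin G$. We must show that $x\in\bar F$. Choose $g_0\in\Gs$ with
$\pi(g_0)\in F$, and let $Y\subset\Gs\times\bA^I$ be defined by the $r$
equations
$$\Tr A_j(g,z)=\chi_j(g_0)\,z^{\la_j},\qquad j=1,\dots,r .$$
The set $Y$ has three properties.
\begin{itemize}
\item[(i)] If $(g,z)\in Y$ and $z\in(k^\times)^I$, then $gh(z)\in F$.
Indeed, \eqref{torus} gives $\chi_j(g\tau(z))=\chi_j(g_0)$ for all $j$,
and Proposition 4.2 applies.
\item[(ii)] The fiber of $Y$ over $0\in\bA^I$ is $Y_0$, by
\eqref{zero}.
\item[(iii)] $Y$ contains $\{b\dot w\}\times\bA^J$. Indeed, on this set
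the left sides of the equations vanish by Lemma 3.4, and the right
sides vanish by \eqref{zero}.
\end{itemize}

Let $C$ be an irreducible component of $Y$ containing the irreducible
set $\{b\dot w\}\times\bA^J$, and let $p:C\to\bA^I$ be the projection.
Krull's theorem gives $\dim C\ge\dim G+|I|-r$. The fiber $p^{-1}(0)$ is
nonempty, since it contains $(b\dot w,0)$. By (ii) and Lemma 4.3, its
dimension is at most $\dim G-r$. The theorem on dimensions of fibers
now yields
$$\dim\overline{p(C)}\ \ge\ \dim C-\dim p^{-1}(0)\ \ge\ |I| .$$
So $p$ is dominant, and the points $(g,z)\in C$ with
$z\in(k^\times)^I$ are dense in $C$. By (i), the morphism
$(g,z)\mapsto gh(z)$ therefore maps $C$ into $\bar F$. It sends
$(b\dot w,\one_J)\in C$ to $x$.
\end{proof}

\begin{remark}
We have no properness available for the projection $Y\to\bA^I$, so
Lemma 4.3 controls only those components of $Y$ which meet the fiber
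over $0$. This is why $C$ is chosen to contain all of
$\{b\dot w\}\times\bA^J$, rather than just the point
$(b\dot w,\one_J)$.
\end{remark}

In \cite[Theorem 7.3]{HT} the set $\bar F-F$ is also identified with
the common zero set of the traces on the boundary. There this is a step
of the proof. We did not need it, and we now obtain it as a
consequence.

\begin{corE}
For a Steinberg fiber $F$ and a point $x\in X_\s-G_\s$, the following
conditions are equivalent:
\begin{itemize}
\item[(a)] $x\in\bar F$;
\item[(b)] every $\rho_j(x)$ is represented by a nilpotent
endomorphism;
\item[(c)] every $\rho_j(x)$ is represented by an endomorphism of trace
zero.
\end{itemize}
\end{corE}

\begin{proof}
All three conditions are stable under $\s$-conjugation, so we may take
$x=b\dot wh_J$ with $w\in W^J$ and $J\ne I$. Theorem 5.1 and Lemma 3.4
show that (a) is equivalent to (b), and (b) clearly implies (c).

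Assume (c). Fix $j$ and $1\le q\le\dim V_j$. The function
$\phi(g)=e_q(gS_j)$ is invariant, and all elements of $E(\phi)$ are
$\le q\la_j$. By Proposition 4.2, $\phi=\sum c_\nu\chi^\nu$, where
$\nu$ runs over the dominant $\s$-fixed weights with $\nu\le q\la_j$.
Evaluate at $g\tau(z)$ and multiply by $z^{q\la_j}$. By \eqref{torus}
we obtain
$$e_q\bigl(A_j(g,z)\bigr)=\sum_\nu c_\nu\,z^{q\la_j-\nu}
\prod_{i=1}^r\bigl(\Tr A_i(g,z)\bigr)^{\nu_i}.$$
Both sides are regular on $\Gs\times\bA^I$, so the identity holds at
$(b\dot w,\one_J)$. At this point the terms with $\nu\ne0$ vanish by
(c), and a term with $\nu=0$ vanishes by \eqref{zero}. Hence
$e_q(A_j(b\dot w,\one_J))=0$ for all $q$, which proves (b).
\end{proof}

\end{document}
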